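\documentclass[a4paper]{amsart}
\usepackage{amssymb, enumitem}

\def\d{\mathrm{d}}
\def\C{{\mathbb{C}}}
\def\E{{\mathbb{E}}}
\def\H{{\mathbb{H}}}
\def\P{{\mathbb{P}}}
\def\R{{\mathbb{R}}}
\def\cP{{\mathcal P}}
\def\ind{\mathbf{1}}
\def\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{innerassumption}{Assumption}
\newenvironment{assumption}[1]
{\renewcommand\theinnerassumption{#1}\innerassumption}
{\endinnerassumption}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Functional limits of Crump--Mode--Jagers forests]{Functional limits of Crump--Mode--Jagers forests: a characterization of the binary, homogeneous universality class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schertzer and Simatos gave sufficient conditions for the height and contour processes of a Crump--Mode--Jagers forest to have the finite-dimensional limits of a binary, homogeneous forest, and conjectured that the convergence is functional. We prove this conjecture, in the $J_1$ topology for the height process and in the $M_1$ topology for the contour process. It follows from a necessary and sufficient condition for functional convergence, which allows any dependence between life-length and births and any stable index in $(1,2]$. Under a truncated second moment bound, the same characterization holds for triangular arrays with a general spectrally positive L\'evy limit. We also obtain the limit of a single tree conditioned on its size.
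\end{abstract}

\maketitle

\section{Introduction}

In a Crump--Mode--Jagers (CMJ) forest, individuals carry independent copies of a pair $(V,\cP)$, where:
\begin{itemize}
\item $V>0$ is the life-length;
\item $\cP$ is a finite point measure on $(0,V]$ that lists the ages at which the individual gives birth. Its mass $\xi=|\cP|$ is the number of children.
\end{itemize}
The genealogy is coded by the Lukasiewicz path $S$, a random walk with steps $\xi-1$. The chronology is coded by the height process $\H$, which records birth times, and by the contour process $\C$. This paper determines when $\H$ and $\C$ follow, at large scales and uniformly in time, a multiple of $S$ reflected at its infimum.

\subsection{The binary, homogeneous universality class}

The model for this behavior is the binary, homogeneous forest, in which births occur at a constant Poisson rate throughout life. Lambert~\cite{Lambert} showed that its jumping contour is a L\'evy process; for the corresponding continuum trees see~\cite{LU}.

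Schertzer and Simatos began a general study of scaling limits of CMJ forests. After the Galton--Watson class~\cite{SS1} and the Bellman--Harris class~\cite{SS2}, they treated the binary, homogeneous class in~\cite{SS3}. There $\cP$ is the restriction to $(0,V]$ of a point measure $\mu$ independent of $V$, and $V$ is attracted to a stable law of index $\gamma\in(1,2)$. They assume criticality, a law of large numbers for $\mu$ in $L^1$ (their condition R1), and an upper deviation bound for $\mu$ (their condition R2). Their main theorem gives convergence of the finite-dimensional distributions of $\H$ and $\C$ to those of a reflected stable process.

Finite-dimensional convergence does not control the height of the forest, and the examples of~\cite{SS1,SS2} show that it can hold without tightness. Functional convergence is left as a conjecture in~\cite{SS3}, and triangular arrays are not treated there.

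\subsection{Functional limits in related models}

When $\xi$ has finite variance, de Raph\'elis~\cite[Theorem 1]{dR} proved functional convergence of the height process of a Galton--Watson forest with edge lengths. In our notation, his sufficient condition is $x^2\,\E[\cP((x,\infty))]\to0$. For discrete snakes, sharp tail conditions for tightness were found by Janson and Marckert~\cite{JM} and Marzouk~\cite{Marzouk} for i.i.d.\ displacements, and by Addario-Berry, Donderwinkel, Goldschmidt and Mitchell~\cite{ADGM} for globally centered displacements when $\E(\xi^3)<\infty$. These results do not cover displacements that are macroscopic because the number of children is.

That regime is the one of the stable looptrees of Curien and Kortchemski~\cite{CK}. The closest result is the invariance principle of S\'enizergues, Stef\'ansson and Stufler~\cite{SSS} for decorated trees with $\gamma\in(1,2)$, in the Gromov--Hausdorff--Prokhorov topology. A chronological tree is a tree decorated by segments. Their theorem allows much more general decorations, but it takes as a hypothesis that small decorations contribute uniformly little to distances, and this is checked under moment bounds on the decorations given the degree. Such a uniform estimate is the main difficulty here, and we obtain it without those moment bounds.

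\subsection{A characterization of the class}

The result is simplest when $\E(\xi)=1$ and $\xi$ is attracted to a stable law of index $\gamma\in(1,2)$. Then $\E(V)$ is finite and $\H$, $\C$ converge functionally, together with $S$, to the binary, homogeneous limit with birth rate $1/a$ if and only if
\begin{equation}\label{eq:intro}
\P\Big(\sup_{0\le u\le V}\big|a\,\cP((0,u])-u\big|>x\Big)=o\big(\P(\xi>x)\big),\qquad x\to\infty.
\end{equation}
No independence or renewal structure is required. In the setting of~\cite{SS3}, this proves the conjecture and replaces R2 by a strictly weaker condition that is also necessary.

For $\gamma=2$ and for triangular arrays, a centering condition has to be added, and the conditions are again necessary and sufficient. For triangular arrays this is proved under a truncated second moment bound, and an example shows that the bound cannot simply be dropped.

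\subsection{Organization of the paper}

The results are stated in Section~\ref{sec:statement}. Section~\ref{sec:models} applies them to three models, the first being that of~\cite{SS3}. The theorems are proved in Section~\ref{sec:proof}.

\section{Statement of main results}\label{sec:statement}

\subsection{General notation}

We write $[x]$ for the integer part, $\delta_x$ for the Dirac mass, and $\mu(u)=\mu((0,u])$ for a measure $\mu$ on $(0,\infty)$. The arrow $\Rightarrow$ denotes weak convergence. Spaces of c\`adl\`ag paths carry Skorohod's $J_1$ topology unless the $M_1$ topology is specified; see~\cite[Chapter 12]{Whitt}. The law of $(V,\cP)$ may depend on the scaling parameter $p$. This dependence is left out of the notation, and unspecified limits are as $p\to\infty$.

\subsection{CMJ forest}

A pair $\omega=(V,\cP)$ is called a stick. Let $A(1)\le\dots\le A(\xi)$ be the atoms of $\cP$, with $A(j)=0$ for $j\le0$. Let $W=A(\xi)$ be the age at the last birth, so that $W=0$ if $\xi=0$.

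As in~\cite{SS1}, the forest is built from i.i.d.\ sticks $(\omega_k,k\ge0)$. Individuals are numbered in depth-first order, and siblings are visited from the last born to the first born. Put
\[ S(n)=\sum_{k<n}(\xi_k-1),\qquad r(k,n)=1+\min_{k<l\le n}S(l)-S(k)\quad(k<n). \]
Then $k$ is an ancestor of $n$, written $k\prec n$, exactly when $r(k,n)\ge1$. In that case the line from $k$ to $n$ passes through the child that $k$ bears at age $A_k(r(k,n))$. The birth time of $n$ and the reflected path $\underline S(n)=S(n)-\min_{l\le n}S(l)$ are therefore
\begin{equation}\label{eq:HS}
\H(n)=\sum_{k\prec n}A_k(r(k,n)),\qquad \underline S(n)=\sum_{k\prec n}\big(r(k,n)-1\big).
\end{equation}
Let $\kappa(n)=2\sum_{k<n}V_k-\H(n)$. On $[\kappa(n),\kappa(n+1)]$, the contour process $\C$ climbs at unit speed from $\H(n)$ to $\H(n)+V_n$, then descends at unit speed to $\H(n+1)$. Given a positive sequence $v_p\to0$, set
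\[ (S_p,\underline S_p,\H_p)(t)=v_p\,(S,\underline S,\H)([pt]),\qquad \C_p(t)=v_p\,\C(pt). \]
Finally, $\tau=\min\{n:S(n)=-1\}$ is the size of the first tree.

\subsection{Assumptions on $(V,\cP)$}

The basic assumption concerns only the genealogy.

\begin{assumption}{G}
For every $p$, $\E(\xi)\le1$ and $\P(\xi=1)<1$. Moreover $S_p\Rightarrow S_\infty$, where $S_\infty$ is a L\'evy process with $\inf_tS_\infty(t)=-\infty$ almost surely.
\end{assumption}

The process $S_\infty$ has no negative jumps. By continuity of reflection, $\underline S_p\Rightarrow\underline S_\infty$, where $\underline S_\infty(t)=S_\infty(t)-\inf_{[0,t]}S_\infty$. We work in one of two settings, non-triangular or triangular:
\begin{itemize}
\item[(N)] the law of $(V,\cP)$ does not depend on $p$, $\E(\xi)=1$, and $S_\infty$ is stable with index $\gamma\in(1,2]$;
\item[(T)] $\liminf_p\P(\xi=0)>0$ and $\limsup_p\,p\,\E[(v_pW)^2\wedge1]<\infty$.
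\end{itemize}
Under N, the sequence $v_p$ is regularly varying with index $-1/\gamma$, and nothing is assumed about the ages. For the contour process we also need a law of large numbers:
\begin{itemize}
\item[(L)] $pv_p\to\infty$, and $p^{-1}\sum_{k<p}V_k\to\nu$ in probability for some $\nu\in(0,\infty)$.
\end{itemize}
Under N, this holds with $\nu=\E(V)$ whenever $\E(V)<\infty$.

Now fix $a\ge0$ and define
\[ d(j)=A(j)-a(j-1)\quad(1\le j\le\xi),\qquad D=\max_{1\le j\le\xi}|d(j)|, \]
with $D=0$ if $\xi=0$. The following conditions will characterize the class:
\begin{itemize}
\item[(B1)] $p\,\P(v_pD>\eps)\to0$ for every $\eps>0$;
\item[(B2)] $m_p:=p\,v_p^2\,\E\big[\sum_{j=1}^{\xi}d(j)\,;\ v_p\xi\le1,\ v_pD\le1\big]\to0$;
\item[(B3)] $p\,\P(v_p(V-W)>\eps)\to0$ for every $\eps>0$.
\end{itemize}
Condition B1 says that none of the first $p$ individuals departs macroscopically from evenly spaced births. Condition B2 says that the small departures do not add up to a drift along ancestral lines. Condition B3 rules out a macroscopic period of life after the last birth.

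\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume \textnormal{G}, and either \textnormal{N} or \textnormal{T}. The following are equivalent:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $(\H_p,\underline S_p)\Rightarrow(a\underline S_\infty,\underline S_\infty)$, as $\R^2$-valued processes;
\item $v_p\max_{n\le pt}|\H(n)-a\underline S(n)|\to0$ in probability, for every $t>0$;
\item \textnormal{B1} and \textnormal{B2} hold.
\end{enumerate}
Assume \textnormal{L} as well. Then
\begin{equation}\label{eq:main}
\big((\H_p,\underline S_p),\ \C_p\big)\Rightarrow\big((a\underline S_\infty,\underline S_\infty),\ a\underline S_\infty(\,\cdot\,/2\nu)\big)\quad\text{in }J_1\times M_1
\end{equation}
if and only if \textnormal{B1}, \textnormal{B2} and \textnormal{B3} hold.
\end{theorem}

The conditions simplify in the two main non-triangular cases. Put
\[ \Theta=\sup_{0\le u\le V}|a\cP(u)-u|. \]

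\begin{corollary}\label{cor:N}
Assume \textnormal{G} and \textnormal{N}.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Let $\gamma<2$. Then \textnormal{(i)} holds if and only if $\P(D>x)=o(\P(\xi>x))$ as $x\to\infty$. Moreover, $\E(V)<\infty$ and~\eqref{eq:main} holds with $\nu=\E(V)$ if and only if $\P(\Theta>x)=o(\P(\xi>x))$.
\item Let $\xi$ have finite variance $\sigma^2$. Then \textnormal{(i)} holds if and only if $x^2\P(W>x)\to0$ and $\E\int u\,\cP(\d u)=a\sigma^2/2$.
\end{enumerate}
\end{corollary}

The same conditions give the limit of one large tree. Assume G and N, and suppose that the support of $\xi$ has greatest common divisor $1$. By Duquesne~\cite{Duquesne}, under $\P(\,\cdot\mid\tau=p)$ the path $S_p$ converges on $[0,1]$ to the normalized excursion $\mathbf e$ of $S_\infty$. In the next statement, processes are extended by $0$ after the end of the tree or of the excursion.

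\begin{theorem}\label{thm:cond}
In this setting, assume \textnormal{B1} and \textnormal{B2}. Under $\P(\,\cdot\mid\tau=p)$ we have $(\H_p,\underline S_p)\Rightarrow(a\mathbf e,\mathbf e)$. If also $\E(V)<\infty$ and \textnormal{B3} holds, then jointly $\C_p\Rightarrow a\mathbf e(\,\cdot\,/2\E(V))$ in $M_1$.
\end{theorem}

The main implication is from (iii) to (ii). The ladder representation of~\cite{SS1} shows that $\H(n)$ and $a\underline S(n)$ are close for each fixed $n$, but it gives no rate that would allow a union bound over $n$. Instead we cut time into a tight number of blocks, on each of which both processes are almost non-increasing. It is then enough to compare them at the ends of the blocks. The blocks come from a chaining argument whose nets contain the dyadic times and also the individuals with a large value of $W$ (Lemma~\ref{lemma:chain}). These random points cost no more than deterministic ones, because the stick of an individual is independent of its ancestry.

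\begin{remark}
Since $\C_p$ is continuous, it cannot converge in $J_1$ to a process with jumps. For the contour process, the conjecture of~\cite{SS3} must therefore be read in a weaker topology such as $M_1$. The limits in~\eqref{eq:main} have no fixed discontinuity, so~\eqref{eq:main} implies convergence of finite-dimensional distributions. It also implies convergence of the suprema of $\H_p$ and $\C_p$ over fixed intervals.
\end{remark}

\begin{remark}
The value $a=0$ is allowed. In the example of~\cite{SS3} where R2 fails, $\xi$ has a regularly varying tail of index $-\gamma'$ with $\gamma'\in(1,2)$, and $\P(V>x)=o(\P(\xi>x))$. For $a=0$ we have $D=W\le V$. Hence Corollary~\ref{cor:N}(a) shows that $\H$ is uniformly negligible on the scale of $S$. This confirms the second conjecture of~\cite{SS3}, that the two processes scale differently in that example.
\end{remark}

\subsection{Example showing that Assumption T cannot be dropped}

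Let $\xi$ equal $0$ or $2$ with equal probabilities, and take $v_p=p^{-1/2}$ and $a=1$, so that G holds. Mark each parent independently with probability $v_p$. An unmarked parent has both children at age $1/2$. A marked parent has both at age $\eta_p/v_p$, where $\eta_p\to0$ is chosen below. Then $v_pD\le\eta_p+v_p$, and $m_p=\eta_p-v_p/2$ for large $p$. Thus B1 and B2 hold.

Let $u_k$ be the probability that a tree contains an individual with at least $k$ marked ancestors. Then $u_0=1$, and conditioning on the root gives
\[ u_{k+1}=(1-v_p)\big(u_{k+1}-u_{k+1}^2/2\big)+v_p\big(u_k-u_k^2/2\big). \]
So $y_k=u_k/v_p$ satisfies $y_{k+1}+y_{k+1}^2/2\ge y_k/2$. By induction, $y_k\to\infty$ as $p\to\infty$ for each $k$, and hence $y_{k_p}\to\infty$ for some $k_p\to\infty$. Take $\eta_p=k_p^{-1/2}$. With probability tending to one, the first $[1/v_p]$ trees contain an individual $n$ with $v_p\H(n)\ge k_p^{1/2}$. The total size of these trees divided by $p$ is tight, so (i) fails.

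\section{Three models}\label{sec:models}

We first relate $\Theta$ to the quantities in B1--B3.

\begin{lemma}\label{lemma:Theta}
We have $D\le\Theta$, $V-W\le2\Theta$ and $\Theta\le a+D+(V-W)$. Moreover,
\begin{equation}\label{eq:CS}
m_p^2\le p\,\E[(v_p\xi)^2\wedge1]\times p\,\E[(v_pD)^2\wedge1].
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $\cP(A(j)-)\le j-1\le\cP(A(j))$, and the second from $\cP(W)=\cP(V)$. For the third, let $u\le V$ and $j=\cP(u)$. Then $u\ge A(j)\ge aj-a-D$. If $j<\xi$ we have $u<A(j+1)\le aj+D$, and if $j=\xi$ we have $u\le V\le(V-W)+aj+D$. Finally, \eqref{eq:CS} follows from $|\sum_jd(j)|\le\xi D$ and the Cauchy--Schwarz inequality.
\end{proof}

Under G, the first factor in~\eqref{eq:CS} is bounded whenever $pv_p^2$ is, by~\eqref{eq:G1} below. In all three models, $\cP$ is the restriction to $(0,V]$ of a locally finite point measure $\mu$.

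\medskip
\noindent{\bf Model 1 (independent life-length).} Suppose that the law of $(V,\mu)$ does not depend on $p$, that $V$ and $\mu$ are independent, and that:
\begin{itemize}
\item $\E(\mu(V))=1$;
\item $\overline F(x)=\P(V>x)$ is regularly varying with index $-\gamma$, where $\gamma\in(1,2)$, and $p\overline F(1/v_p)\to1$;
\item $\mu(t)/t\to1/a$ in probability as $t\to\infty$, where $a\in(0,\infty)$.
\end{itemize}
These are conditions C, V and R1 of~\cite{SS3}, with R1 weakened to convergence in probability. The remaining condition of~\cite{SS3} is
\begin{itemize}
\item[(R2)] for some $a'\in(0,a)$ and every $y>0$, $p\,\P\big(\mu(y/v_p)\ge y/(a'v_p)\big)\to0$.
\end{itemize}
Let $S_\infty$ be the centered spectrally positive stable process whose L\'evy measure has tail $(ax)^{-\gamma}$.\footnote{Its Laplace exponent is $-\Gamma(1-\gamma)(\lambda/a)^\gamma$. The factor $-\Gamma(1-\gamma)$ appears inverted in~\cite{SS3}.}

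\begin{corollary}\label{cor:conj}
In Model~1, the convergence~\eqref{eq:main} holds with $\nu=\E(V)$ if and only if
\begin{equation}\label{eq:R}
\P(a\mu(V)>x)\sim\P(V>x),\qquad x\to\infty.
\end{equation}
Condition \textnormal{R2} implies~\eqref{eq:R}. In particular, \eqref{eq:main} holds under Assumption~A of~\cite{SS3}.
\end{corollary}

\begin{proof}
Let $\Theta_\mu(t)=\sup_{u\le t}|a\mu(u)-u|$, so that $\Theta=\Theta_\mu(V)$. Since $\mu(\cdot)$ is monotone, evaluating it on a finite grid of $[0,t]$ shows that $\Theta_\mu(t)/t\to0$ in probability. For $\eps,\delta,K>0$, independence gives
\[ \P(\Theta>\eps x,\,V>\delta x)\le\overline F(Kx)+\overline F(\delta x)\,\P(\Theta_\mu(Kx)>\eps x). \]
Letting $x\to\infty$ and then $K\to\infty$, we obtain
\begin{equation}\label{eq:long}
\P(\Theta>\eps x,\,V>\delta x)=o(\overline F(x)).
\end{equation}
As $|a\xi-V|\le\Theta$ and $\eps$ is arbitrary, it follows that for every $\delta\in(0,1)$,
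\begin{equation}\label{eq:split}
\P(a\xi>x)=(1+o(1))\overline F(x)+\P(a\xi>x,\,V\le\delta x).
\end{equation}

Assume~\eqref{eq:R}. Then G and N hold by the stable functional limit theorem, and the last term of~\eqref{eq:split} is $o(\overline F(x))$. On $\{V\le\delta x\}$, the inequality $\Theta>x$ forces $a\xi>x$. With~\eqref{eq:long} this gives $\P(\Theta>x)=o(\overline F(x))$, and Corollary~\ref{cor:N}(a) yields~\eqref{eq:main}.

For the other two claims, note that by monotonicity and regular variation, \eqref{eq:R} is equivalent to
\begin{equation}\label{eq:Rp}
p\,\P(av_p\xi>y)\to y^{-\gamma}\quad\text{for every }y>0.
\end{equation}
If~\eqref{eq:main} holds, the largest upward jump of $\underline S_p$ on $[0,1]$, which is $v_p\max_{k<p}(\xi_k-1)^+$, converges in law to that of $S_\infty$. This gives~\eqref{eq:Rp}. If R2 holds, take $\delta=a'/a$ and $x=y/v_p$ in~\eqref{eq:split}. The last term is at most $\P(\mu(\delta x)\ge\delta x/a')=o(1/p)$, and~\eqref{eq:Rp} follows again.
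\end{proof}

Condition~\eqref{eq:R} is strictly weaker than R2. Take $\mu=\sum_{k\ge1}\delta_k+[U^{3/2}]\delta_U$, where $\P(U>u)=1/u$ for $u\ge1$. Criticality is arranged by letting $V$ be a suitable mixture of a Pareto variable and the constant $1/2$. Since $\E(U^{3/2};U\le t)\le2\sqrt t$, we have $\mu(t)/t\to1$ in $L^1$. For any $a'>0$ and large $t$,
\[ \P(\mu(t)\ge t/a')\ge\P(t/2<U\le t)=1/t, \]
so R2 fails. However, with $y=(x/2)^{2/3}$ we have $\P(\xi>x,V\le x/2)\le y^{-1}\overline F(y)$. This is $o(\overline F(x))$ because $2(1+\gamma)/3>\gamma$, so~\eqref{eq:R} holds by~\eqref{eq:split}.

\medskip
\noindent{\bf Model 2 (renewal, dependent life-length).} Let $\mu$ be a renewal process with positive i.i.d.\ steps $\zeta_j$ of mean $a$. The life-length $V$ may depend on the whole of $\mu$ in an arbitrary way.

\begin{lemma}
If \textnormal{G} and \textnormal{N} hold with $\gamma<2$ and $\E(\zeta_1^4)<\infty$, then~\eqref{eq:main} holds with $\nu=\E(V)<\infty$.
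\end{lemma}

\begin{proof}
With $M_j=\zeta_1+\dots+\zeta_j-aj$, we have
\begin{equation}\label{eq:ren}
\Theta\le a+\max_{j\le\xi+1}|M_j|.
\end{equation}
For fixed $K$, Doob's inequality in $L^4$ then gives $\P(\Theta>x)\le\P(\xi>Kx)+O(x^{-2})$. As $K$ is arbitrary, Corollary~\ref{cor:N}(a) applies.
\end{proof}

\noindent{\bf Model 3 (renewal, triangular).} Let $\mu$ be a fixed renewal process whose steps are positive, with mean $a$ and finite variance. Let $V$ be independent of $\mu$, with a law that depends on $p$.

\begin{lemma}
If \textnormal{G} holds, $\liminf_p\P(\xi=0)>0$ and $pv_p^2\to0$, then \textnormal{T}, \textnormal{B1}, \textnormal{B2} and \textnormal{B3} hold.
\end{lemma}

\begin{proof}
Given $V$, the index $\xi+1$ is a stopping time for $M$. Doob's inequality and Wald's identity give $\E\max_{j\le\xi+1}M_j^2\le8\operatorname{Var}(\zeta_1)$. By~\eqref{eq:ren}, $p\,\E[(v_p\Theta)^2]\to0$. The claims now follow from Lemma~\ref{lemma:Theta} and from $W\le a\xi+\Theta$.
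\end{proof}

On the diffusive scale $v_p=p^{-1/2}$, condition B2 is a real constraint even for renewal births. For instance, if $\mu=\sum_{k\ge1}\delta_k$ and $a=1$, then $d\equiv1$. So B1 holds, but $\H-\underline S$ is the genealogical height process, which need not be negligible on this scale. This agrees with the warning about triangular arrays in the introduction of~\cite{SS3}.

\section{Proofs of the main results}\label{sec:proof}

Assumption G is in force throughout this section. By~\eqref{eq:HS},
\[ \Delta(n):=\H(n)-a\underline S(n)=\sum_{k\prec n}d_k(r(k,n)). \]
In particular,
\begin{equation}\label{eq:child}
\Delta(n)=\Delta(k)+d_k(j)\quad\text{if $n$ is the $j$th born child of $k$.}
\end{equation}

\subsection{Preliminary results}

\subsubsection{Consequences of Assumption G}

The classical convergence criteria for sums of i.i.d.\ triangular arrays~\cite[Chapter 15]{Kallenberg} give
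\begin{equation}\label{eq:G1}
\limsup_p\,p\,\E\big[(v_p(\xi-1))^2\wedge1\big]<\infty,\qquad \lim_{K\to\infty}\limsup_p\,p\,\P(v_p\xi>K)=0.
\end{equation}
Since $S_\infty$ has no negative jumps, for all $t,\eta>0$,
\begin{equation}\label{eq:G2}
\lim_{\delta\to0}\limsup_p\P\Big(\max_{m\le n\le pt,\ n-m\le\delta p}v_p\big(S(m)-S(n)\big)>\eta\Big)=0.
\end{equation}
Let $n^*(m)$ be the first index $n\ge m$ which is the root of a tree. Since $S_\infty$ is unbounded below,
\begin{equation}\label{eq:G3}
n^*(p)/p\ \text{ is tight.}
\end{equation}

Let $z(s)=\E(s^\tau)$ for $0<s\le1$. The variable $\tau$ is finite almost surely, and $z(s)=s\,\E[z(s)^\xi]$. The hitting time $\tau_g$ of $-g$ by $S$ has generating function $z^g$. For $g=\lceil1/v_p\rceil$, the sequence $\tau_g/p$ is tight in $(0,\infty)$, because $S_\infty$ is right-continuous at $0$ and unbounded below. Hence $z(e^{-1/p})^g$ stays away from $0$ and $1$, and so
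\begin{equation}\label{eq:G4}
0<\liminf_p\frac{1-z(e^{-1/p})}{v_p}\le\limsup_p\frac{1-z(e^{-1/p})}{v_p}<\infty.
\end{equation}

\subsubsection{The ancestral line of a fixed individual}

The next lemma is the ladder representation of~\cite{SS1}, whose genealogical version goes back to Le Gall and Le Jan~\cite{LGLJ}. We include a proof of the form that we need.

\begin{lemma}\label{lemma:ladder}
There are i.i.d.\ triples $(\theta_l,\widehat\omega_l,J_l)$, $l\ge1$, with $\theta_l\in\{1,2,\dots,\infty\}$, such that the following holds. Let $T(l)=\theta_1+\dots+\theta_l$ and $L(x)=\max\{l\ge0:T(l)\le x\}$. For each $n$, the list of the triples $(n-k,\omega_k,r(k,n))$, where $k\prec n$ is taken in decreasing order, has the law of $(T(l),\widehat\omega_l,J_l)_{1\le l\le L(n)}$. For measurable $f\ge0$ and $0<s\le1$,
\begin{equation}\label{eq:ladder}
\E\big[s^{\theta_1}f(\widehat\omega_1,J_1);\theta_1<\infty\big]=s\,\E\sum_{j=1}^\xi z(s)^{\xi-j}f(\omega,j).
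\end{equation}
For $0<s<1$,
\begin{equation}\label{eq:WH}
1-\E(s^{\theta_1})=\frac{1-s}{1-z(s)}.
\end{equation}
\end{lemma}

\begin{proof}
Extend the i.i.d.\ sticks, and with them $S$, to negative indices. Consider the random walk $\check S(i)=S(n)-S(n-i)$. We have $r(n-i,n)=1+\check S(i)-\max_{0\le l<i}\check S(l)$. So the ancestors of $n$ correspond to the weak ascending ladder epochs of $\check S$ up to time $n$, and $r-1$ is the increment of the ladder height. The strong Markov property gives the i.i.d.\ structure; after an infinite $\theta_l$ we continue with independent copies.

By time reversal, the probability that $\check S(1),\dots,\check S(i)<0$ and $\check S(i)=-g$ equals $\P(\tau_g=i)$, for all $i,g\ge0$. On this event, $i+1$ is the first ladder epoch exactly when the next stick has $\xi-g\ge1$, and then $J_1=\xi-g$. Summing over $i$ and $g$ gives~\eqref{eq:ladder}. Taking $f=1$ and using $z=s\,\E(z^\xi)$ gives~\eqref{eq:WH}.
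\end{proof}

By convention, functions of $(\widehat\omega_l,J_l)$ are zero when $\theta_l=\infty$. We write $\widehat A_l$, $\widehat W_l$ and $\widehat d_l$ for the quantities attached to $\widehat\omega_l$.

\subsubsection{A moment bound}

The following estimate is uniform in the law of the sticks. It is used only under T.

\begin{lemma}\label{lemma:L2}
For every measurable $f\ge0$ and every integer $m\ge1$,
\[ \E\sum_{k\prec m}f(\omega_k)\le14\left(\frac{m\,\E[f(\omega)^2]}{\P(\xi=0)}\right)^{1/2}. \]
\end{lemma}

\begin{proof}
Let $s=e^{-1/m}$ and $z=z(s)=e^{-\lambda}$. By Lemma~\ref{lemma:ladder}, the left-hand side is at most
\[ e\sum_{l\ge1}\E\big[s^{T(l)}f(\widehat\omega_l)\big]=\frac{es}{1-s}\,\E\big[f(\omega)(1-z^\xi)\big]\le e\,m\,\|f(\omega)\|_2\,\|1-z^\xi\|_2. \]
The function $\phi(x)=e^{-x}-1+x$ satisfies $\phi(x)\ge(x^2\wedge1)/3$ on $\R$. Since $\E(z^{\xi-1})=e^{1/m}$ and $\E(\xi)\le1$, we have $\E\,\phi(\lambda(\xi-1))\le e^{1/m}-1\le2/m$. Therefore
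\[ \E\big[(\lambda(\xi-1))^2\wedge1\big]\le6/m, \]
and in particular $\P(\xi=0)(\lambda^2\wedge1)\le6/m$. As $1-z^\xi\le(\lambda|\xi-1|)\wedge1+\lambda\wedge1$, we get $\|1-z^\xi\|_2\le2\,(6/(m\P(\xi=0)))^{1/2}$. Finally $2e\sqrt6<14$.
\end{proof}

\subsection{Comparison at a fixed time}

\begin{lemma}\label{lemma:fixed}
Assume \textnormal{B1}. If \textnormal{B2} holds, then
\begin{equation}\label{eq:fixed}
\max_{n\le pt}\P\big(v_p|\Delta(n)|>\eta\big)\to0\quad\text{for all }t,\eta>0.
\end{equation}
Conversely, if $v_p\Delta([pt])\to0$ in probability for every $t$, then \textnormal{B2} holds.
\end{lemma}

\begin{proof}
Put $h=pv_p$. By~\eqref{eq:G4} and~\eqref{eq:WH}, there are $c,C\in(0,\infty)$ such that, for large $p$,
\begin{equation}\label{eq:cC}
c/h\le1-\E(e^{-\theta_1/p})\le C/h.
\end{equation}
By B1 we may choose $\eps_p\to0$ in $(0,1]$ with $p\,\P(v_pD>\eps_p)\to0$. For $K\ge1$, let $B$ be the set of sticks with $v_p\xi\le K$ and $v_pD\le\eps_p$, and let
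\[ Y_l=v_p\,\widehat d_l(J_l)\,\ind(\widehat\omega_l\in B). \]
Then $|Y_l|\le\eps_p$. Formula~\eqref{eq:ladder} with $s=1$, together with~\eqref{eq:G1}, gives
\begin{equation}\label{eq:mean}
|h\,\E(Y_1)-m_p|\le p\,\P(v_pD>\eps_p)+K\eps_p\,p\,\P(v_p\xi>1)\to0.
\end{equation}
Since $d(j)\ge-a(j-1)$ and $\sum_{j\le\xi}(j-1)\le(\xi-1)^2$, we also have
\[ h\,\E(Y_1^-)\le a\,p\,\E\big[(v_p(\xi-1))^2;v_p\xi\le K\big]=O(1). \]
Hence $h\,\E(Y_1^2)\le\eps_p\,h\,\E|Y_1|\le\eps_p(|m_p|+O(1))$. By Kolmogorov's inequality, for fixed $K$ and $M$,
\begin{equation}\label{eq:LLN}
\frac1{1+|m_p|}\max_{l\le Mh}\Big|Y_1+\dots+Y_l-\frac lh\,m_p\Big|\to0\quad\text{in probability.}
\end{equation}

Let $E$ be the event that $L(pt)\le Mh$ and that $\widehat\omega_l\in B$ for all $l\le L(pt)$. Markov's inequality and~\eqref{eq:cC} give $\P(L(pt)>Mh)\le e^{t-cM}$. The ancestors of $[pt]$ are among the first $[pt]$ individuals, so by Lemma~\ref{lemma:ladder},
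\[ \P(E^c)\le e^{t-cM}+pt\,\P(\omega\notin B). \]
By~\eqref{eq:G1}, the upper limit of this bound is arbitrarily small for large $K$ and $M$. For $n\le pt$, the variable $v_p\Delta(n)$ has the law of $v_p\sum_{l\le L(n)}\widehat d_l(J_l)$, and on $E$ this sum equals $Y_1+\dots+Y_{L(n)}$. If $m_p\to0$, then~\eqref{eq:fixed} follows from~\eqref{eq:LLN}.

Conversely, suppose that $|m_p|\ge\beta>0$ along a subsequence. By~\eqref{eq:mean}, $|m_p|\le h\eps_p+o(1)$, so $h\to\infty$ along it. Take $t=C+1$. By~\eqref{eq:cC},
\[ \P(L(pt)\ge h)\ge\E\big(e^{-T(\lceil h\rceil)/p}\big)-e^{-t}\ge e^{-C}-e^{-C-1}-o(1). \]
For $K$ and $M$ large, the event $E\cap\{L(pt)\ge h\}$ thus has probability bounded away from zero. By~\eqref{eq:LLN}, so does the event $\{v_p|\Delta([pt])|\ge\beta/2\}$.
\end{proof}

\subsection{Uniform control of upward increments}

For $m\le n$, let
\[ \H(m,n)=\sum_{m\le k<n}A_k(r(k,n)) \]
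be the contribution to $\H(n)$ of the ancestors with index at least $m$. The rank $r(k,n)$ is non-increasing in $n$, and $A_k$ is non-negative and non-decreasing. Hence, for $l\le m\le n$,
\begin{equation}\label{eq:sub}
\H(m,n)\le\H(l,n)\le\H(l,m)+\H(m,n).
\end{equation}
In particular $\H(n)-\H(m)\le\H(m,n)$. The next lemma is not asymptotic: it concerns one fixed law of the sticks.

\begin{lemma}\label{lemma:chain}
Let $q\ge i_0\ge1$ be integers and $N=2^q$. Let $x_{i_0}\ge\dots\ge x_q>0$ satisfy
\begin{equation}\label{eq:hyp}
\P\big(\H(2^{q-i})>x_i\big)\le\tfrac12\quad\text{and}\quad\P(W>x_i)\le2^{i-q}
\end{equation}
for $i_0\le i\le q$. Let $\Pi_i$ be the set of integers $n\in[0,N)$ such that $2^{q-i}$ divides $n$, or $n\ge1$ and $W_{n-1}>x_i$. Let $\pi_i(n)=\max(\Pi_i\cap[0,n])$. Then
\[ \P\Big(\max_{n<N}\H(\pi_{i_0}(n),n)>\sum_{i=i_0}^{q-1}(4i+1)x_i\Big)\le2^{3-i_0}. \]
\end{lemma}

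\begin{proof}
Fix $i$ with $i_0\le i<q$, put $m=2^{q-i}$, and define
\[ Z_i(n)=\sum_{(n-m)^+\le k<n}A_k(r(k,n))\,\ind(W_k\le x_i). \]

\emph{Step 1: the tail of $Z_i(n)$.} We use the classical argument of successive passages. Let $\Sigma$ be the random walk with steps $\widehat A_l(J_l)\ind(\widehat W_l\le x_i)$, which lie in $[0,x_i]$. By Lemma~\ref{lemma:ladder}, $Z_i(n)$ has the law of $\Sigma(L(m\wedge n))$. Set $\rho_0=0$ and
\[ \rho_{u+1}=\min\{l>\rho_u:\Sigma(l)-\Sigma(\rho_u)>x_i\}. \]
Each of these passages increases $\Sigma$ by at most $2x_i$. So $\Sigma(L(m))>2jx_i$ forces $\rho_j\le L(m)$, and then $T(\rho_{u+1})-T(\rho_u)\le m$ for every $u<j$. By the strong Markov property, the probability of this is at most
\[ \P(\rho_1\le L(m))^j=\P\big(\Sigma(L(m))>x_i\big)^j\le\P(\H(m)>x_i)^j\le2^{-j}. \]
With $j=2i$ we obtain, for every deterministic $n$,
\begin{equation}\label{eq:tail}
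\P(Z_i(n)>4ix_i)\le4^{-i}.
\end{equation}

\emph{Step 2: a union bound over $\Pi_{i+1}$.} This set contains $2^{i+1}$ deterministic points. Each of its other points $n$ has $W_{n-1}>x_{i+1}$. Monotonicity of the ranks gives $Z_i(n)\le Z_i(n-1)+x_i$. Moreover, $Z_i(n-1)$ is a function of $\omega_0,\dots,\omega_{n-2}$, so it is independent of $W_{n-1}$. By~\eqref{eq:tail} and~\eqref{eq:hyp},
\begin{equation}\label{eq:union}
\P\Big(\max_{n\in\Pi_{i+1}}Z_i(n)>(4i+1)x_i\Big)\le\big(2^{i+1}+N\,\P(W>x_{i+1})\big)4^{-i}\le2^{2-i}.
\end{equation}

\emph{Step 3: chaining.} Let $n<N$. The sets $\Pi_i$ increase with $i$, and $\pi_q(n)=n$. We have $\pi_i(n)\le\pi_{i+1}(n)\le n<\pi_i(n)+2^{q-i}$. If $\pi_i(n)\le k<n$, then $k+1\notin\Pi_i$, and so $W_k\le x_i$. By~\eqref{eq:sub},
\[ \H(\pi_{i_0}(n),n)\le\sum_{i=i_0}^{q-1}\H\big(\pi_i(n),\pi_{i+1}(n)\big)\le\sum_{i=i_0}^{q-1}Z_i(\pi_{i+1}(n)). \]
Summing~\eqref{eq:union} over $i\ge i_0$ completes the proof.
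\end{proof}

To treat $\H$ and $a\underline S$ together, we apply the lemma to an auxiliary forest. It has the same genealogy and the ages $\widetilde A(j)=A(j)+a(j-1)$ for $1\le j\le\xi$; life-lengths play no role. Its quantities carry a tilde. Thus $\widetilde\H=\H+a\underline S$ and $\widetilde W=W+a(\xi-1)^+$.

\begin{lemma}\label{lemma:scales}
Assume \textnormal{B1}, \textnormal{B2}, and either \textnormal{N} or \textnormal{T}. Fix $t\ge1$ and let $N=2^q\in(pt,2pt]$. There are constants $C$ and $i_1$ such that, for all large $p$ and all $i_1\le i\le q$, the auxiliary forest satisfies~\eqref{eq:hyp} with $x_i=C2^{-i/3}/v_p$.
\end{lemma}

\begin{proof}
Assume N. By Lemma~\ref{lemma:fixed}, the sequence $v_m\widetilde\H(m)=v_m\Delta(m)+2av_m\underline S(m)$, $m\ge1$, is tight. Also $\widetilde W\le D+2a\xi$. Using B1 and~\eqref{eq:G1}, we can therefore find $K$ such that, for all $m\ge1$,
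\[ \P\big(\widetilde\H(m)>K/v_m\big)\le\tfrac12,\qquad\P\big(\widetilde W>K/v_m\big)\le1/m. \]
The sequence $1/v_m$ is regularly varying with index $1/\gamma>1/3$. Potter's bounds~\cite[Theorem 1.5.6]{BGT} give $v_N/v_m\le C'(m/N)^{1/3}$ for $1\le m\le N$, and $v_p/v_N$ is bounded. Taking $m=2^{q-i}$ proves the claim.

Assume T, and let $f(\omega)=(v_p\widetilde W)\wedge1$. By T and~\eqref{eq:G1}, $p\,\E[f(\omega)^2]$ is bounded. Let $i\ge1$, $x=2^{-i/3}<1$ and $m=2^{q-i}\le2pt\,2^{-i}$. If $v_p\widetilde\H(m)>x$, then $\sum_{k\prec m}f(\omega_k)>x$. Lemma~\ref{lemma:L2} and Markov's inequality give, for large $p$,
\[ \P\big(v_p\widetilde\H(m)>x\big)\le C''2^{-i/6},\qquad m\,\P\big(v_p\widetilde W>x\big)\le C''2^{-i/3}, \]
where $C''$ depends on neither $i$ nor $p$. Take $C=1$ and $i_1$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Since $\underline S_p\Rightarrow\underline S_\infty$, statement (ii) implies (i). Conversely, (i) gives $\H_p-a\underline S_p\Rightarrow0$, which is (ii).

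\subsubsection{Proof that \textnormal{(ii)} implies \textnormal{(iii)}}

Every child of an individual $k<p$ has index less than $n^*(p)$. By~\eqref{eq:child},
\[ \max_{k<p}D_k\le2\max_{n\le n^*(p)}|\Delta(n)|. \]
By (ii) and~\eqref{eq:G3}, $v_p\max_{k<p}D_k\to0$ in probability. As the $D_k$ are i.i.d., this is B1. Then B2 follows from Lemma~\ref{lemma:fixed}.

\subsubsection{Proof that \textnormal{(iii)} implies \textnormal{(ii)}}

Fix $t\ge1$ and $\eta>0$, and take $N$, $q$, $C$, $i_1$ and $x_i$ from Lemma~\ref{lemma:scales}. Choose $i_0\ge i_1$, independent of $p$, such that
\[ 2^{3-i_0}\le\eta,\qquad C\sum_{i\ge i_0}(4i+1)2^{-i/3}\le\eta. \]
By~\eqref{eq:G2}, we may also require that for large $p$, with probability at least $1-\eta$, we have $v_p(S(m)-S(n))\le\eta$ whenever $m\le n<N$ and $n-m\le2^{q-i_0}$.

Apply Lemma~\ref{lemma:chain} to the auxiliary forest, and call the level sets of $\pi_{i_0}$ \emph{blocks}. They are intervals of at most $2^{q-i_0}$ integers, and they partition $[0,N)$. By~\eqref{eq:HS} and monotonicity of the ranks, both $\H(n)-\H(m)$ and $a\underline S(n)-a\underline S(m)$ are at most $\widetilde\H(m,n)$ for $m\le n$. If $m\le n$ lie in the same block, then $\widetilde\H(m,n)\le\widetilde\H(\pi_{i_0}(n),n)$ by~\eqref{eq:sub}. Note also that $\underline S(m)-\underline S(n)\le S(m)-S(n)$ for $m\le n$.

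Consequently, for large $p$, the following holds with probability at least $1-2\eta$. For every block $[b,b']$, every $n\in[b,b']$, and both $X=v_p\H$ and $X=av_p\underline S$,
\[ X(b')-\eta\le X(n)\le X(b)+\eta,\qquad v_p\big(\underline S(b)-\underline S(b')\big)\le\eta. \]
Subtracting the bounds for the two choices of $X$ gives
\begin{equation}\label{eq:sandwich}
v_p\Delta(b')-(2+a)\eta\le v_p\Delta(n)\le v_p\Delta(b)+(2+a)\eta.
\end{equation}

It remains to control $\Delta$ at the endpoints of the blocks. Each endpoint is either one of at most $2^{i_0+1}$ deterministic points, or of the form $k$ or $k+1$ with $k<N-1$ and $\widetilde W_k>x_{i_0}$. In the second case $\xi_k\ge1$, so $k+1$ is a child of $k$ and $|\Delta(k+1)-\Delta(k)|\le D_k$. Furthermore, $\Delta(k)$ is independent of $\widetilde W_k$, and $N\P(\widetilde W>x_{i_0})\le2^{i_0}$. So the probability that $v_p|\Delta|$ exceeds $2\eta$ at some endpoint is at most
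\[ 3\cdot2^{i_0}\max_{n<N}\P\big(v_p|\Delta(n)|>\eta\big)+N\,\P(v_pD>\eta). \]
This tends to $0$ by Lemma~\ref{lemma:fixed} and B1. With~\eqref{eq:sandwich}, we conclude that
\[ \limsup_p\P\Big(v_p\max_{n\le pt}|\Delta(n)|>(4+a)\eta\Big)\le2\eta, \]
which proves (ii).

\subsubsection{The contour process}\label{sub:contour}

Assume L. Both sides of the last equivalence imply (i). We may therefore assume (i) and show that~\eqref{eq:main} is equivalent to B3.

Taking Laplace transforms in L shows that $p^{-1}\sum_{k<[pt]}V_k\to\nu t$ in probability for each $t$. By monotonicity, the convergence is locally uniform. By (i) and $pv_p\to\infty$, we have $\max_{n\le pt}\H(n)/p\to0$ in probability. Hence, in probability and for every $t$,
\begin{equation}\label{eq:kappa}
\sup_{s\le t}\Big|\frac{\kappa([ps])}p-2\nu s\Big|\to0,\qquad\max_{n\le pt}\frac{\kappa(n+1)-\kappa(n)}p\to0.
\end{equation}
Let $I_n=[\kappa(n),\kappa(n+1)]$. If $\xi_n\ge1$, then $\H(n+1)=\H(n)+W_n$. If $\xi_n=0$, then $\H(n+1)\le\H(n)$ and $W_n=0$. In both cases,
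\begin{equation}\label{eq:peak}
\max_{I_n}\C-\max\big(\H(n),\H(n+1)\big)=V_n-W_n.
\end{equation}

Suppose that B3 holds. For $\kappa(n)\le u<\kappa(n+1)$, define
\[ \C^\flat(u)=\H(n),\qquad\C^\sharp(u)=\C(u)\wedge\max\big(\H(n),\H(n+1)\big), \]
and scale these processes like $\C$. Then $\C^\flat_p=\H_p\circ\lambda_p$, where $\lambda_p$ is the piecewise linear homeomorphism of $\R_+$ that maps $\kappa(n)/p$ to $n/p$. By~\eqref{eq:kappa}, $\lambda_p(s)\to s/2\nu$ locally uniformly in probability. So~\eqref{eq:main} holds with $\C^\flat_p$ in place of $\C_p$, even in $J_1\times J_1$.

Over $I_n$, the graph of $\C^\sharp$ and the completed graph of $\C^\flat$ both run monotonically from $(\kappa(n),\H(n))$ to $(\kappa(n+1),\H(n+1))$. They can thus be parametrized with equal space coordinates, and with time coordinates that differ by at most the length of $I_n$. By~\eqref{eq:kappa}, we may replace $\C^\flat_p$ by $\C^\sharp_p$ in the $M_1$ topology. Finally, \eqref{eq:peak}, B3 and~\eqref{eq:kappa} show that $\C_p-\C_p^\sharp\to0$ locally uniformly in probability. This proves~\eqref{eq:main}.

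Suppose that B3 fails. Then for some $\eps>0$, with probability bounded away from zero along a subsequence, there is $n<p$ with $v_p(V_n-W_n)>\eps$. By~\eqref{eq:peak} and~\eqref{eq:kappa}, we then find times $t_1<t_2<t_3\le2\nu+o(1)$ with $t_3-t_1=o(1)$ and
\[ \C_p(t_2)>\max\big(\C_p(t_1),\C_p(t_3)\big)+\eps. \]
The $M_1$ oscillation of $\C_p$ over short intervals therefore does not vanish, and $\C_p$ is not tight in $M_1$~\cite[Section 12.12]{Whitt}. So~\eqref{eq:main} fails.\qed

\subsection{Proof of Corollary~\ref{cor:N}}

(a) When $\gamma<2$, we have $p\,\P(v_p\xi>\eps)\to c\,\eps^{-\gamma}$ for some $c>0$. By monotonicity and regular variation, a variable $X\ge0$ satisfies $p\,\P(v_pX>\eps)\to0$ for all $\eps>0$ if and only if $\P(X>x)=o(\P(\xi>x))$. We apply this to $D$ and to $V-W$ to rewrite B1 and B3. Since $\E(\xi^2)=\infty$, condition B1 gives
\[ \E[D^2\wedge x^2]=\int_0^x2y\,\P(D>y)\,\d y=o\big(\E[\xi^2\wedge x^2]\big). \]
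Take $x=1/v_p$. As $pv_p^2\to0$, \eqref{eq:CS} and~\eqref{eq:G1} show that B1 implies B2. This proves the first claim. By Lemma~\ref{lemma:Theta}, B1 and B3 together are equivalent to the condition on $\Theta$. That condition implies $\E(V)<\infty$, because $V\le a\xi+\Theta$. The second claim follows.

(b) Here $pv_p^2$ has a limit in $(0,\infty)$, so B1 means that $x^2\P(D>x)\to0$. Since $|D-W|\le a\xi$ and $\E(\xi^2)<\infty$, this is equivalent to $x^2\P(W>x)\to0$. Next, $\sum_jd(j)=\int u\,\cP(\d u)-a\xi(\xi-1)/2$. Monotone convergence for each of the two terms gives
\[ \frac{m_p}{pv_p^2}\to\E\int u\,\cP(\d u)-\frac{a\sigma^2}2, \]
where the limit may be $+\infty$. This identifies B2.\qed

\subsection{Proof of Theorem~\ref{thm:cond}}

We use the standard passage from a walk to an excursion through a bridge, as in~\cite{Duquesne}. For this we need a measure of the size of $\Delta$ that behaves well under cyclic shifts.

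Given a finite word $w$ of sticks, extend it by infinitely many childless sticks, and let $\|w\|=\sup_n|\Delta(n)|$, computed in the resulting forest. Suppose that $w$ occupies the positions $l,\dots,m-1$ of an arbitrary sequence of sticks. For $n\ge m$, the ranks $r(k,n)$ with $l\le k<m$ depend on the later sticks only through $g=S(m)-\min_{[m,n]}S$. They are the same as if $w$ were followed by $g$ childless sticks. Hence the contribution of the sticks of $w$ to any $\Delta(n)$ is at most $\|w\|$ in absolute value. This gives
\begin{equation}\label{eq:w1}
\|ww'\|\le\|w\|+\|w'\|,\qquad\|w'\|\le\|ww'\|+\|w\|.
\end{equation}

Suppose next that $w$ is the prefix of length $m$ of a sequence with $\inf S=-\infty$. Each value $g\ge0$ is attained at $n_g=\min\{n\ge m:S(n)=S(m)-g\}$. The individual $n_g$ has no ancestor in $[m,n_g)$, so the contribution of $w$ is the whole of $\Delta(n_g)$. This contribution is zero if $n_g\ge n^*(m)$. Therefore
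\begin{equation}\label{eq:w2}
\|w\|\le\max_{n\le n^*(m)}|\Delta(n)|.
\end{equation}
In particular $\|w\|\le\|ww'\|$. With~\eqref{eq:w1}, we obtain
\begin{equation}\label{eq:w3}
\|w'w\|\le3\|ww'\|.
\end{equation}

By~\eqref{eq:w2}, \eqref{eq:G3} and Theorem~\ref{thm:main}, $v_p\|w\|\to0$ in probability when $w$ consists of at most $p$ i.i.d.\ sticks. Now condition $(\omega_0,\dots,\omega_{p-1})$ on $S(p)=-1$, and split it into two halves. The law of a half of length $m$ has a density with respect to the i.i.d.\ law, and this density is at most
\[ \frac{\sup_y\P(S(p-m)=y)}{\P(S(p)=-1)}. \]
Gnedenko's local limit theorem~\cite[\S50]{GK} states that $\P(S(p)=y)/v_p-\varphi(v_py)\to0$ uniformly in the integer $y$, where $\varphi$ is the density of $S_\infty(1)$. Since $\varphi$ is bounded, continuous and positive at $0$, the ratio above is bounded for large $p$. Thus $v_p\|\cdot\|\to0$ in probability for both halves. By~\eqref{eq:w1} and~\eqref{eq:w3}, the same holds uniformly over all cyclic shifts of the whole word.

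By the cycle lemma~\cite[Section 6.1]{Pitman}, the shift at the first minimum of $S$ has the law of the sticks under $\P(\,\cdot\mid\tau=p)$. So $v_p\max_{n\le p}|\Delta(n)|\to0$ in probability under this law. Together with $S_p\Rightarrow\mathbf e$, this proves the first claim.

For the second claim, consider the two functionals of a finite word
\[ \max_k(V_k-W_k)\qquad\text{and}\qquad\max_n\Big|\sum_{k<n}\big(V_k-\E(V)\big)\Big|. \]
Both are subadditive under concatenation and satisfy~\eqref{eq:w3}. For i.i.d.\ words of length at most $p$, they are respectively $o(1/v_p)$ and $o(p)$ in probability, by B3 and the law of large numbers. The argument above transfers these estimates to $\P(\,\cdot\mid\tau=p)$. Append to the tree an infinite sequence of childless sticks of length $\E(V)$, which changes $\C_p$ by at most $v_p\E(V)$. Then~\eqref{eq:kappa} holds with $\nu=\E(V)$, and the argument of Section~\ref{sub:contour} applies without change.\qed

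\end{document}
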